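\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=blue, citecolor=blue, linkcolor=blue, hypertexnames=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{qst}{Question}

\providecommand{\thmautorefname}{Theorem}
\providecommand{\prpautorefname}{Proposition}
\providecommand{\corautorefname}{Corollary}
\providecommand{\dfnautorefname}{Definition}
\providecommand{\qstautorefname}{Question}

\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sa}{\mathrm{sa}}

\keywords{$\Sigma^*$-algebra, predual, weight, non-symmetric distance, monotone $\sigma$-complete}
\subjclass[2020]{46L05, 46L51, 46L30, 46B10}

\title{Sequential Preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

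\begin{document}

\begin{abstract}
We show that $\Sigma^*$-algebras are precisely the C*-algebras isometric to a weak* sequentially closed subspace of a dual Banach space, and that their convergent sequences do not depend on the choice of isometry.  In particular, every *-isomorphism of $\Sigma^*$-algebras is weak* sequentially continuous, which answers a question of Bearden.
\end{abstract}

\maketitle

\section*{Motivation}

A \emph{$\Sigma^*$-algebra} is a non-degenerate C*-algebra of Hilbert space operators that is sequentially closed in the weak operator topology.  Davies introduced these in \cite{Davies1968} as non-commutative algebras of bounded measurable functions.  Much of von Neumann algebra theory carries over to them, but one basic part has been missing.  By Sakai's theorem, von Neumann algebras are just the C*-algebras with a predual, and this predual is unique (see \cite{Sakai1971}).  In contrast, the abstract descriptions of $\Sigma^*$-algebras in \cite{Davies1968} and \cite{Dang1973} take the convergent sequences, or a set of states defining them, as extra data.  Bearden asked in \cite{Bearden2016} Note 2.9 whether every *-isomorphism of $\Sigma^*$-algebras preserves convergent sequences, adding that it is not even known whether *-isomorphic $\Sigma^*$-algebras always admit some *-isomorphism that does.  We answer both questions positively by proving a sequential version of Sakai's theorem.

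To see the difficulty, let the bounded Borel functions on $[0,1]$ act on $\ell^2[0,1]$ and on $\ell^2[0,1]\oplus L^2[0,1]$.  Both are $\Sigma^*$-algebras.  They have different bounded convergent nets, and the fact that they have the same convergent sequences is the bounded convergence theorem.  So what we need is a non-commutative bounded convergence theorem.  The closest results we know of are \cite{Davies1968} Theorem 3.2, which compares the universal and atomic representations, and the recent \cite{BlecherLabuschagne2026} Theorem 1.1, by which countably additive states on von Neumann algebras are weak* sequentially continuous.  We extend the latter to all $\Sigma^*$-algebras.  We also prove the corresponding Fatou lemma for weights, a sequential counterpart of the lower semicontinuity theorem in \cite{Haagerup1975}.

The method comes from Bice's work on Yoneda completeness \cite{Bice2015}.  There the failure of an order relation is measured by a non-symmetric distance, and Cauchy nets are turned into directed sets by summably many small corrections, after which order completeness can take over.  This suits our problem, as *-isomorphisms certainly preserve order.  A weak* convergent sequence is not usually Cauchy in any useful sense, but we show that suitable convex combinations become Cauchy after truncation.

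\section*{Outline}

In \S\ref{P} we go over suprema, $\sigma$-normal functionals and the distance defined by a weight.  Sequential preduals are introduced in \autoref{SP}, and the ball arguments of \cite{Sakai1971} are adapted to them in \autoref{Cone}.  No separability assumptions are made anywhere.

The results in \S\ref{C} are purely order theoretic.  In \autoref{Bound} we construct a common upper bound of small weight for convex combinations of a given sequence, and in \autoref{Additive} we show that countably additive functionals are $\sigma$-normal.  Weak* limits return in \S\ref{L}, where the sequential Sakai theorem appears as \autoref{Convergence} and \autoref{Sakai}.  Bearden's questions are answered in \autoref{Maps} \eqref{Maps1}.  We end with a Riesz representation theorem for Davies' envelope.

\section{Preliminaries}\label{P}

Throughout,
\[\textbf{$A$ is a C*-algebra, not necessarily unital.}\]
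We view $A\subseteq A^{**}$ as acting in its universal representation and extend functionals on $A$ normally to $A^{**}$.  Scalars are identified with multiples of $1\in A^{**}$ and $\widetilde A=A+\mathbb{C}1$.  We write $|x|^2=x^*x$ and $\re x=\frac12(x+x^*)$, while $\chi_S(a)\in A^{**}$ denotes the spectral projection of a self-adjoint $a$ for the set $S$.

A self-adjoint $u$ is a \emph{unit for} $(x_n)$ if $ux_n=x_n=x_nu$, for all $n$.  Take $t_n>0$ small enough that $s=\sum t_n(|x_n|^2+|x_n^*|^2)$ converges in norm.  As $(1-u)s(1-u)=0$ forces $x_n(1-u)=x_n^*(1-u)=0$,
\begin{equation}\label{unit}
us=s\quad\Rightarrow\quad u\text{ is a unit for }(x_n).
\end{equation}

\subsection{Suprema}
We write $a_n\uparrow a$ when $(a_n)$ is a norm bounded increasing sequence with least upper bound $a$ in $A_\sa$, and define $a_n\downarrow a$ likewise.  Note that $a$ need not be the strong limit of $(a_n)$ in $A^{**}$.  If every norm bounded increasing sequence in $A_\sa$ has a least upper bound then $A$ is \emph{monotone $\sigma$-complete}.  The next facts are standard (see \cite{SaitoWright2015}), but we give a proof to cover the non-unital case.

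\begin{prp}\label{Sup}
Assume $A$ is monotone $\sigma$-complete.
\begin{enumerate}
\item\label{Sup1} If $a_n\uparrow a$ and $x\in\widetilde A$ then $x^*a_nx\uparrow x^*ax$.
\item\label{Sup2} Suprema and infima of monotone sequences of projections are projections.
\item\label{Sup3} For each $y\in A_+$ there is a projection $[y]\in A$ such that $[y]y=y$ and $[y]z=0$, whenever $z\in\widetilde A$ and $yz=0$.
\end{enumerate}
\end{prp}

\begin{proof}
For \eqref{Sup1}, let $b_n=a-a_n\downarrow0$ and $v=x-r$, where $r>\|x\|$.  As $v$ is invertible, $b\mapsto v^*bv$ is an order automorphism of $A_\sa$.  Thus
\[0\leq x^*b_nx\leq2v^*b_nv+2r^2b_n\downarrow0.\]

Now say $0\leq y_n\leq1$ and $y_n\uparrow q$.  By \eqref{Sup1}, $x^*qx\leq x^*x$, for all $x\in A$, so $q\leq1$.  Again by \eqref{Sup1}, $qz=0$ for any $z\in\widetilde A$ satisfying $y_nz=0$, for all $n$.  Suppose that the $y_n$ are projections, or that $y_n=(y/\|y\|)^{1/n}$.  Either way, their strong limit in $A^{**}$ is a projection $P$ with $y_nP=y_n$ and $P\leq q\leq1$.  Hence $P(1-q)=0$, so $y_n(1-q)=0$, for all $n$, so $q(1-q)=0$.  This gives \eqref{Sup3} and the increasing case of \eqref{Sup2}.  For decreasing $(p_n)$, consider $(p_1-p_n)$.
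\end{proof}

By \eqref{unit}, every sequence in a monotone $\sigma$-complete $A$ has a unit that is a projection in $A$.  Also, for $a\in A_+$ and $\delta>0$, taking $z=(\delta-a)_+$ in \eqref{Sup3} gives
\begin{equation}\label{spectral}
\chi_{(\delta,\infty)}(a)\ \leq\ [(a-\delta)_+]\ \leq\ \chi_{[\delta,\infty)}(a).
\end{equation}

\subsection{Functionals}
For monotone $\sigma$-complete $A$ and $\varphi\in A^*$, define
\begin{align*}
\varphi\text{ is \emph{$\sigma$-normal}}\quad&\Leftrightarrow\quad\varphi(a_n)\rightarrow0\text{ whenever }a_n\downarrow0.\\
\varphi\text{ is \emph{countably additive}}\quad&\Leftrightarrow\quad\varphi(p_n)\rightarrow0\text{ for projections }p_n\downarrow0.
\end{align*}
By \autoref{Sup} \eqref{Sup2}, the latter is the same as additivity on orthogonal sequences of projections.

\begin{prp}\label{Span}
If $A$ is monotone $\sigma$-complete then every $\sigma$-normal functional is a linear combination of $\sigma$-normal states.
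\end{prp}

\begin{proof}
It suffices to show that $\varphi_+$ is $\sigma$-normal when $\varphi=\varphi_+-\varphi_-$ is the Jordan decomposition of a hermitian $\sigma$-normal $\varphi$.  Say $a_n\downarrow0$ and let $T$ be the strong limit of $(a_n)$ in $A^{**}$.  By \autoref{Sup} \eqref{Sup1}, $\varphi(x^*Tx)=0$, for all $x\in A$.  Polarization and separate weak* continuity then give $\varphi(yTx)=0$, for all $x,y\in A^{**}$.  So if $e$ is the support of $\varphi_+$ then $\lim\varphi_+(a_n)=\varphi_+(T)=\varphi(eTe)=0$.
\end{proof}

A \emph{weight} is an additive and positively homogeneous map $\omega:A_+\rightarrow[0,\infty]$.  It is \emph{$\sigma$-normal} if $\omega(a_n)\rightarrow\omega(a)$ whenever $0\leq a_n\uparrow a$.

\subsection{Preduals}
Our central concept makes no reference to a Hilbert space.

\begin{dfn}\label{SP}
A \emph{sequential predual} of $A$ is a Banach space $X$ together with a linear isometry from $A$ onto a weak* sequentially closed subspace of $X^*$.
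\end{dfn}

We then write $x_n\rightharpoonup x$ for convergence of a sequence in $A$ with respect to the weak* topology of $X^*$.  Such sequences are bounded, by the uniform boundedness principle, and $\|x\|\leq\liminf\|x_n\|$.  A sequence of operators converges in the weak operator topology iff it converges weak*, so the trace class operators form a sequential predual of any $\Sigma^*$-algebra on the same Hilbert space.

\begin{prp}\label{Cone}
Assume $A$ has a sequential predual $X$.
\begin{enumerate}
\item\label{Cone1} If $x_n\rightharpoonup x$ and $\re x_n\geq0$, for all $n$, then $\re x\geq0$.
\item\label{Cone2} $A$ is monotone $\sigma$-complete and $a_n\uparrow a$ implies $a_n\rightharpoonup a$.
\end{enumerate}
In particular, every element of $X$ defines a $\sigma$-normal functional on $A$.
\end{prp}

\begin{proof}
Bounded functionals on $A$ are linear combinations of positive ones.  So any bounded increasing sequence converges at each point of $X$, and thus has a weak* limit, which lies in $A$.

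We first show that, for each $s\in A_+$, there is $u\in A$ with $0\leq u\leq1$ and $us=s$.  Let $e_k=f_k(s)$, where $f_k(t)=\min(1,(2^{k+1}t-1)_+)$.  Then $(e_k)$ is increasing, so $e_k\rightharpoonup e$, for some $e\in A$.  For $k>j$ we have $e_ke_j=e_j$ and hence $\|e_k-2e_j\|\leq1$.  Thus $\|e\|\leq1$ and $\|e-2e_j\|\leq1$.  If $\xi$ is a unit vector in the range of $e_{j-1}$ then $e_j\xi=\xi$, so both $e\xi$ and $2\xi-e\xi$ lie in the unit ball.  Their midpoint is $\xi$, so $e\xi=\xi$ and hence $e^*\xi=\xi$.  Thus $u=e^*e$ satisfies $ue_j=e_j$, for all $j$, so $us=s$.

For \eqref{Cone1}, we may assume $\|x_n\|\leq1$.  By \eqref{unit}, we have a unit $u\in A$ for $x$ and $(x_n)$ with $0\leq u\leq1$.  For all $t>0$,
\[|u-tx_n|^2=u^2-2t\re x_n+t^2|x_n|^2\leq1+t^2.\]
Thus $\|u-tx\|^2\leq1+t^2$ too.  Any unit vector $\xi$ in the range of $h=\re x$ is fixed by $u$, so $1-2t\langle h\xi,\xi\rangle\leq1+t^2$.  Letting $t\rightarrow0$ shows that $h\geq0$.

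Note $a\geq0$ iff $a$, $ia$ and $-ia$ all have positive real part, so \eqref{Cone1} shows that $A_+$ is weak* sequentially closed.  Say $(a_n)$ is bounded and increasing and $a_n\rightharpoonup a$.  Then $a-a_n\geq0$, for all $n$, and $b-a\geq0$, for every upper bound $b$.  This proves \eqref{Cone2}.
\end{proof}

\subsection{Distances}
Given a weight $\omega$ and $a,b\in A_\sa$, define
\[\mathbf{d}(a,b)=\inf\{r+\omega(h):r\geq0,\ h\in A_+\text{ and }a\leq b+h+r\}.\]
Adding inequalities shows that $\mathbf{d}(a,c)\leq\mathbf{d}(a,b)+\mathbf{d}(b,c)$, so $\mathbf{d}$ is a distance in the sense of \cite{Bice2015}.  It is not symmetric, e.g. $\mathbf{d}(a,b)=\|(a-b)_+\|$ if $\omega$ is infinite on $A_+\setminus\{0\}$.  As $t\leq r+t^2/4r$, for all $t\in\mathbb{R}$ and $r>0$, minimizing over $r$ gives
\begin{equation}\label{L2}
\mathbf{d}(a,b)\leq\omega((a-b)^2)^{1/2}.
\end{equation}

A sum of corrections $h$ can have finite weight and still be unbounded in norm.  As in \cite{Haagerup1975}, we deal with this by using the truncations
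\[g_s(t)=\frac{t}{1+st},\qquad\text{for }s>0\text{ and }t\geq0.\]
These are operator monotone, $g_s(t)\leq\min(t,1/s)$ and $g_s(t+r)\leq g_s(t)+r$, for $r\geq0$.  For $a\in A_+$, we also have
\begin{align}
\label{ratio}a&\leq(1+s\|a\|)g_s(a).\\
\label{shift}a&\leq g_s(a)+s,\quad\text{if }\|a\|\leq1.
\end{align}
Moreover, $g_s$ is uniformly operator concave in the following sense.

\begin{prp}\label{Concave}
For all $a,b\in A_+$ and $s>0$,
\[\tfrac12g_s(a)+\tfrac12g_s(b)+\tfrac s4(g_s(a)-g_s(b))^2\leq g_s(\tfrac12(a+b)).\]
\end{prp}

\begin{proof}
Let $R=(1+sa)^{-1}$, $S=(1+sb)^{-1}$ and $M=(1+\frac s2(a+b))^{-1}$.  Then $M=2R(R+S)^{-1}S=2S(R+S)^{-1}R$.  As $R+S\leq2$,
\[\tfrac12(R+S)-M=\tfrac12(R-S)(R+S)^{-1}(R-S)\geq\tfrac14(R-S)^2.\]
Now substitute $R=1-sg_s(a)$, $S=1-sg_s(b)$ and $M=1-sg_s(\frac12(a+b))$.
\end{proof}

\section{Cauchy Sequences}\label{C}

For the whole of this section,
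\[\textbf{$A$ is monotone $\sigma$-complete and $\omega$ is a $\sigma$-normal weight on $A$.}\]

Take any increasing $(S_n)\subseteq A_+$, bounded or not, and any $s>0$.  Then $(g_s(S_n))$ is increasing and bounded by $1/s$, so it has a supremum $y$.  As $\omega$ is $\sigma$-normal,
\begin{equation}\label{trunc1}
\omega(y)\leq\sup_n\omega(S_n).
\end{equation}
As $g_s$ is operator monotone, for any $a\in A_+$, $r\geq0$ and $n\in\mathbb{N}$,
\begin{equation}\label{trunc2}
a\leq S_n+r\quad\Rightarrow\quad g_s(a)\leq g_s(S_n+r)\leq y+r.
\end{equation}
This lets us pass from Cauchy sequences to monotone ones, in the manner of \cite{Bice2015}.

\begin{prp}\label{Monotone}
If $(u_k)\subseteq A$, $0\leq u_k\leq1$ and $\sum\mathbf{d}(u_{k+1},u_k)<\epsilon$ then there is $y\in A_+$ such that, for all $k$,
\[u_k\leq y+\epsilon\qquad\text{and}\qquad\omega(y)\leq\omega(u_1)+\epsilon.\]
\end{prp}

\begin{proof}
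Take $r_k\geq0$ and $h_k\in A_+$ with $u_{k+1}\leq u_k+h_k+r_k$ and $\sum(r_k+\omega(h_k))<\epsilon$.  Let $r=\sum r_k$ and $s=\epsilon-r>0$.  The sequence $S_n=u_1+\sum_{k<n}h_k$ is increasing and $u_n\leq S_n+r$.  Let $y=\sup g_s(S_n)$.  Then $\omega(y)\leq\omega(u_1)+\epsilon$, by \eqref{trunc1}, while \eqref{shift} and \eqref{trunc2} give $u_n\leq g_s(u_n)+s\leq y+\epsilon$.
\end{proof}

To find Cauchy sequences, we nearly maximize a concave function over convex combinations.  For random variables, this device is \cite{DelbaenSchachermayer1994} Lemma A1.1.

\begin{thm}\label{Bound}
Assume $(b_n)\subseteq A_+$ is bounded and $\omega(b_n)\leq M<\infty$, for all $n$.  For every $\epsilon>0$, there are $c_k\in\conv\{b_n:n\geq k\}$ and $y\in A_+$ such that, for all $k$,
\[c_k\leq y+\epsilon\qquad\text{and}\qquad\omega(y)\leq M+\epsilon.\]
\end{thm}

\begin{proof}
By scaling, we may assume $\|b_n\|\leq1$.  Let $s=\epsilon/2$, $C_k=\conv\{b_n:n\geq k\}$ and
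\[m_k=\sup_{c\in C_k}\omega(g_s(c))\leq M.\]
Then $(m_k)$ decreases to some $m$.  Take $c_k\in C_k$ such that $u_k=g_s(c_k)$ satisfies $\omega(u_k)>m-1/k$.  For $l\geq k$, we have $\frac12(c_k+c_l)\in C_k$ so, by \autoref{Concave},
\[\tfrac s4\,\omega((u_k-u_l)^2)\leq m_k-m+1/k\rightarrow0.\]
By \eqref{L2}, we can thus pass to a subsequence with $\sum\mathbf{d}(u_{k+1},u_k)<s$, which still has $c_k\in C_k$.  \autoref{Monotone} then yields $y\in A_+$ with $u_k\leq y+s$, for all $k$, and $\omega(y)\leq\omega(u_1)+s\leq M+s$.  By \eqref{shift}, $c_k\leq u_k+s\leq y+\epsilon$.
\end{proof}

For states, the scalar $\epsilon$ in $y+\epsilon$ is harmless.  For infinite weights it has to be removed, which takes a second Cauchy sequence.  The use of convex combinations here follows \cite{Haagerup1975}.

\begin{prp}\label{Remove}
Let $b\in A_+$ and $M<\infty$.  If, for every $\epsilon>0$, there is $y\in A_+$ with $b\leq y+\epsilon$ and $\omega(y)\leq M+\epsilon$, then $\omega(b)\leq M$.
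\end{prp}

\begin{proof}
Given such $\epsilon$ and $y$, note $v=b^{1/2}(y+\epsilon)^{-1/2}$ is a contraction.  Thus
\[x=b^{1/2}(y+\epsilon)^{-1}y=v(y+\epsilon)^{-1/2}y\]
satisfies $|x|^2\leq y$ and $\|b^{1/2}-x\|=\|\epsilon v(y+\epsilon)^{-1/2}\|\leq\sqrt\epsilon$.  So we have $x_j\in A$ with $x_j\rightarrow b^{1/2}$ in norm and $\omega(|x_j|^2)\leq M+1/j$.

Let $\nu_k$ be the infimum of $\omega(|z|^2)$, for $z\in\conv\{x_j:j\geq k\}$, so $(\nu_k)$ increases to some $\nu\leq M$.  Take $z_k\in\conv\{x_j:j\geq k\}$ with $\omega(|z_k|^2)<\nu+1/k$.  Then $z_k\rightarrow b^{1/2}$ in norm and, for $l\geq k$, the parallelogram law gives
\[\omega(|z_k-z_l|^2)\leq4(\nu+1/k)-4\nu_k\rightarrow0.\]
Fix $\theta\in(0,1)$ and pass to a subsequence with $\omega(|z_1|^2)\leq M+\theta$ and, for all $k$, $\omega(|z_{k+1}-z_k|^2)\leq4^{-k}\theta^2$.  As $(1-\theta)+\sum2^{-k}\theta=1$, Cauchy--Schwarz yields
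\[|z_n|^2\ \leq\ S_n:=\frac{|z_1|^2}{1-\theta}+\sum_{k<n}\frac{2^k}{\theta}|z_{k+1}-z_k|^2.\]
For $s>0$, let $y=\sup g_s(S_n)$.  By \eqref{trunc2}, $g_s(|z_n|^2)\leq y$, for all $n$, and hence $g_s(b)\leq y$.  By \eqref{ratio} and \eqref{trunc1},
\[\omega(b)\leq(1+s\|b\|)\Big(\frac{M+\theta}{1-\theta}+\theta\Big).\]
Now let $s,\theta\rightarrow0$.
\end{proof}

Next we show that, for bounded functionals, only projections need to be tested.  For states on von Neumann algebras, this is contained in \cite{BlecherLabuschagne2026} Theorem 1.1.  As in \cite{Bice2015} Theorem 3, we secure one exact inequality at each step, at a summable cost.  Decreasing projections are used in a similar way in the non-commutative Egorov and Lusin theorems of \cite{Saito1967}, but here they must be kept inside $A$.

\begin{thm}\label{Additive}
Every countably additive $\varphi\in A^*$ is $\sigma$-normal.
\end{thm}

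\begin{proof}
Say $a_n\downarrow0$ and $\|a_1\|\leq1$, and let $T$ be the strong limit of $(a_n)$ in $A^{**}$.  We must show that $\varphi(T)=0$.  Write $\varphi=\varphi_1-\varphi_2+i\varphi_3-i\varphi_4$, with each $\varphi_j$ positive, and take a vector $\xi$ with $\psi:=\sum\varphi_j=\langle\,\cdot\,\xi,\xi\rangle$.  For $x\in A^{**}$ and $f\in A^{**}_+$,
\begin{equation}\label{control}
|\varphi(x)|\leq\|\xi\|\|x\xi\|\qquad\text{and}\qquad|\varphi(f)|\leq\psi(f).
\end{equation}
For a projection $p\in A$ and $\delta>0$, let
\[p^\delta=\chi_{(\delta,\infty)}(pTp)\leq p.\]
Call $\delta$ \emph{regular} for $p$ if $\chi_{\{\delta\}}(pTp)\xi=0$, which holds for all but countably many $\delta$.  We claim that, if $\delta$ is regular for $p$ and $0<\gamma<\delta$, then the projections $q_n=[(pa_np-\delta)_+]\in A$ satisfy
\begin{gather}
\label{claim1}q_n\leq p\qquad\text{and}\qquad q_na_nq_n\geq\delta q_n.\\
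\label{claim2}q_n\xi\rightarrow p^\delta\xi\qquad\text{and}\qquad\psi(q_n-q_n^\gamma)\rightarrow0.
\end{gather}

Indeed, \eqref{claim1} follows from \eqref{spectral}.  For \eqref{claim2}, note $Z_n=pa_np$ converges strongly to $Z=pTp$, so $f(Z_n)\rightarrow f(Z)$ strongly, for all continuous $f$.  Let $K$ be the kernel of $\chi_{\{\delta\}}(Z)$, which contains $\xi$ and is invariant under $Z$ and $p^\delta$.  For $\theta>0$, take continuous $f,h:\mathbb{R}\rightarrow[0,1]$ such that $f$ is $0$ below $\delta-\theta$ and $1$ above $\delta+\theta$, while $h$ is $1$ on $[\delta-\theta,\delta+\theta]$ and $0$ outside $[\delta-2\theta,\delta+2\theta]$.  By \eqref{spectral}, the contraction $q_n-f(Z_n)$ vanishes on the kernel of $\chi_{[\delta-\theta,\delta+\theta]}(Z_n)$.  So, for any $\eta\in K$,
\[\|(q_n-f(Z_n))\eta\|\leq\|h(Z_n)\eta\|\quad\text{and likewise}\quad\|(p^\delta-f(Z))\eta\|\leq\|h(Z)\eta\|.\]
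Hence $\limsup\|(q_n-p^\delta)\eta\|\leq2\|h(Z)\eta\|$, which tends to $0$ with $\theta$.  Thus $q_n\rightarrow p^\delta$ pointwise on $K$.  It follows that the contractions $W_n=q_nTq_n=q_nZq_n$ converge pointwise on $K$ to $W=Zp^\delta$.  As $WK\subseteq K$, induction gives the same for their powers, and hence for $g(W_n)$ and $g(W)$, where $g$ is any continuous function.  Choosing $g$ to be $1$ on $[0,\gamma]$ and $0$ on $[\delta,\infty)$, we obtain
\[\psi(q_n-q_n^\gamma)^{1/2}=\|\chi_{[0,\gamma]}(W_n)q_n\xi\|\leq\|g(W_n)q_n\xi\|\rightarrow\|g(W)p^\delta\xi\|=0.\]
This proves the claim.

Now suppose $\varphi(T)\neq0$.  Let $p_0=[a_1]$, so $p_0Tp_0=T$ and $\varphi(T)=\int_0^1\varphi(p_0^\delta)\,d\delta$.  We can thus find $\delta_0>0$, regular for $p_0$, and $\alpha>0$ with $|\varphi(p_0^{\delta_0})|>\alpha$.  Let $\beta=\delta_0/2$.  We construct projections $p_1\geq p_2\geq\ldots$ in $A$ and numbers $\gamma_k>\beta$ such that $|\varphi(p_1)|>\alpha$ and, for all $k\geq1$,
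\begin{gather}
\label{step1}p_ka_kp_k\geq\beta p_k\qquad\text{and}\qquad\psi(p_k-p_k^{\gamma_k})<2^{-k-1}\alpha.\\
\label{step2}\psi(p_k-p_{k+1})<2^{-k-1}\alpha.
\end{gather}
To start, take $\gamma_1\in(\beta,\delta_0)$, apply the claim to $p_0$, $\delta_0$ and $\gamma_1$, and let $p_1=q_n$, for some large $n$.  By \eqref{control}, \eqref{claim1} and \eqref{claim2}, we get $|\varphi(p_1)|>\alpha$ and \eqref{step1} for $k=1$.  Given $p_k$ and $\gamma_k$, take $\beta<\gamma_{k+1}<\delta_k<\gamma_k$ with $\delta_k$ regular for $p_k$, and apply the claim to $p_k$, $\delta_k$ and $\gamma_{k+1}$.  Then
\[\psi(p_k-q_n)\rightarrow\psi(p_k-p_k^{\delta_k})\leq\psi(p_k-p_k^{\gamma_k})<2^{-k-1}\alpha.\]
Also $a_n\leq a_{k+1}$, for $n>k$.  So, for sufficiently large $n$, $p_{k+1}=q_n$ satisfies \eqref{step2}, as well as \eqref{step1} with $k+1$ in place of $k$.

By \eqref{control} and \eqref{step2}, $|\varphi(p_k)|\geq\alpha/2$, for all $k$.  As $\varphi$ is countably additive, the projection $p=\inf p_k$ satisfies $\varphi(p)=\lim\varphi(p_k)\neq0$.  But \eqref{step1} and \autoref{Sup} \eqref{Sup1} give $\beta p\leq pa_kp\downarrow0$.  Thus $p=0$, a contradiction.
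\end{proof}

The proof depends on $\varphi$ being bounded, and we have not settled the following.  The corresponding problem for nets in von Neumann algebras goes back to \cite{Haagerup1975} (cf. the appendix of \cite{BlecherLabuschagne2026}).

\begin{qst}
Is a weight on $A$ necessarily $\sigma$-normal if it preserves the suprema of bounded increasing sequences of commuting positive elements?
\end{qst}

\section{Weak* Limits}\label{L}

By \autoref{Cone}, everything in \S\ref{C} applies to C*-algebras with a sequential predual.  We start with Fatou's lemma.  It is stated for real parts because we do not yet know that the involution is weak* sequentially continuous.

\begin{thm}\label{Fatou}
Assume $A$ has a sequential predual and $\omega$ is a $\sigma$-normal weight on $A$.  If $x_n\rightharpoonup x$ and $\re x_n\geq0$, for all $n$, then
\[\omega(\re x)\leq\liminf\omega(\re x_n).\]
\end{thm}

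\begin{proof}
Note $\re x\geq0$, by \autoref{Cone} \eqref{Cone1}.  Passing to a subsequence, it suffices to show that $\omega(\re x)\leq M$ when $\omega(\re x_n)\leq M<\infty$, for all $n$.  Given $\epsilon>0$, \autoref{Bound} yields $z_k\in\conv\{x_n:n\geq k\}$ and $y\in A_+$ with $\re z_k\leq y+\epsilon$ and $\omega(y)\leq M+\epsilon$.  Compressing by a projection $p\in A$ that is a unit for $y$ and $(z_k)$, we get $\re(y+\epsilon p-z_k)\geq0$.  As $z_k\rightharpoonup x$, \autoref{Cone} \eqref{Cone1} gives
\[\re x\leq y+\epsilon p\leq y+\epsilon.\]
As $\epsilon$ was arbitrary, $\omega(\re x)\leq M$, by \autoref{Remove}.
\end{proof}

Conversely, a weight that is weak* sequentially lower semicontinuous must be $\sigma$-normal, by \autoref{Cone} \eqref{Cone2}.  Unlike the normal weights in \cite{Haagerup1975}, these need not be suprema of $\sigma$-normal functionals.  For example, on the bounded Borel functions on $[0,1]$, let $\omega(f)=0$ if $f$ vanishes outside a meagre set and $\omega(f)=\infty$ otherwise.  This is $\sigma$-normal but dominates no non-zero $\sigma$-normal positive functional, as every finite Borel measure on $[0,1]$ lives on a meagre set.

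We can now describe weak* convergence of sequences in terms of $A$ alone.

\begin{thm}\label{Convergence}
For any sequential predual of $A$, any $(x_n)\subseteq A$ and any $x\in A$,
\[x_n\rightharpoonup x\quad\Leftrightarrow\quad\varphi(x_n)\rightarrow\varphi(x),\text{ for all countably additive }\varphi\in A^*.\]
\end{thm}

\begin{proof}
Elements of the sequential predual are countably additive on $A$, by \autoref{Cone}, which gives $\Leftarrow$.  For $\Rightarrow$, we may assume that $x=0$ and $\|x_n\|\leq1$.  By \autoref{Additive} and \autoref{Span}, we may also assume that $\varphi$ is a $\sigma$-normal state.  Take a projection $p\in A$ that is a unit for $(x_n)$.  For each $\lambda\in\{\pm1,\pm i\}$, we have $\re(p+\lambda x_n)\geq0$ and $p+\lambda x_n\rightharpoonup p$.  By \autoref{Fatou},
\[\varphi(p)\leq\varphi(p)+\liminf\re(\lambda\varphi(x_n)).\]
As this holds for all four values of $\lambda$, $\varphi(x_n)\rightarrow0$.
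\end{proof}

\begin{thm}\label{Sakai}
$A$ is *-isomorphic to a $\Sigma^*$-algebra iff $A$ has a sequential predual.
\end{thm}

\begin{proof}
One direction was noted after \autoref{SP}.  For the other, let $X$ be a sequential predual and let $\pi$ be the direct sum of the GNS representations $(\pi_\varphi,\xi_\varphi)$ of all $\sigma$-normal states $\varphi$.  By \autoref{Cone} and \autoref{Span}, each element of $X$ acts on $A$ as a linear combination of these states.  In particular, $\pi$ is faithful.

Say $a_n\downarrow0$.  The vectors $\eta$ with $\pi(a_n)\eta\rightarrow0$ form a closed subspace.  For $\eta=\pi_\varphi(x)\xi_\varphi$, we have $\|\pi(a_n)\eta\|^2\leq\|a_1\|\varphi(x^*a_nx)\rightarrow0$, by \autoref{Sup} \eqref{Sup1}.  So this subspace is everything, and all vector functionals of $\pi$ are $\sigma$-normal.

Now say $\pi(x_n)\rightarrow T$ in the weak operator topology.  Then $(x_n)$ is bounded and converges at every $\sigma$-normal state, hence at every point of $X$.  As $A$ is weak* sequentially closed in $X^*$, $x_n\rightharpoonup x$, for some $x\in A$.  By \autoref{Convergence}, $\pi(x_n)\rightarrow\pi(x)$ in the weak operator topology.  Thus $T=\pi(x)$, so $\pi(A)$ is a $\Sigma^*$-algebra.
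\end{proof}

\begin{cor}\label{Maps}
A bounded linear map $\Phi:A\rightarrow B$ between $\Sigma^*$-algebras is sequentially continuous for the weak operator topologies in each of the following cases.
\begin{enumerate}
\item\label{Maps1} $\Phi$ is a surjective isometry, e.g. a *-isomorphism.
\item\label{Maps2} $\Phi$ is positive and $\Phi(a_n)\downarrow0$ whenever $a_n\downarrow0$.
\item\label{Maps3} $\Phi(p_n)\rightarrow0$ in the weak operator topology, for all projections $p_n\downarrow0$.
\end{enumerate}
\end{cor}

\begin{proof}
In case \eqref{Maps1}, $\Phi$ makes the trace class operators on the Hilbert space of $B$ into a second sequential predual of $A$.  By \autoref{Convergence}, this has the same convergent sequences as the first.  In case \eqref{Maps3}, each functional $\langle\Phi(\cdot)\xi,\eta\rangle$ is countably additive, so \autoref{Convergence} applies again.  Lastly, \eqref{Maps2} implies \eqref{Maps3}, by \autoref{Cone} \eqref{Cone2} applied to $B$.
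\end{proof}

Condition \eqref{Maps3} is also necessary, by \autoref{Cone} \eqref{Cone2} applied to $A$.  And as $x_n\rightarrow0$ strongly iff $|x_n|^2\rightarrow0$ weakly, *-isomorphisms of $\Sigma^*$-algebras preserve strongly convergent sequences as well.

As an application, consider the envelope $\Sigma^*(A)$ from \cite{Davies1968}, i.e. the smallest weak* sequentially closed subset of $A^{**}$ containing $A$.  This is a $\Sigma^*$-algebra, by \cite{Davies1968} Lemma 2.1.  When $A=C(\Omega)$, for compact $\Omega$, it consists of the bounded Baire functions, and the following is the Riesz representation theorem.

\begin{cor}\label{Riesz}
For any C*-algebra $A$, each $\varphi\in A^*$ has exactly one bounded countably additive extension to $\Sigma^*(A)$.
\end{cor}

\begin{proof}
The normal extension of $\varphi$ is countably additive on $\Sigma^*(A)$, by \autoref{Cone}.  By \autoref{Convergence}, any two countably additive extensions are weak* sequentially continuous.  So they agree on a weak* sequentially closed set containing $A$, which must be all of $\Sigma^*(A)$.
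\end{proof}

\end{document}
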